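\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{\it Step #1.} \emph{#2}\par\noindent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimizing sets of every volume]{On minimizing sets of every volume for attractive-repulsive non-local energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a non-local interaction energy, minimized over densities $0\le f\le1$ of mass $m$, is minimized by sets for every $m>0$. We give two criteria involving only the kernel, and apply them to $|x|^\alpha/\alpha-|x|^\beta/\beta$. Optimal sets of every mass exist whenever $\beta>2$, whenever $\beta=2$ and $N\ge2$, and for all $\alpha>\beta>0$ if $N\ge6$. For $N\ge2$ and $2\le\alpha\le4$ we find the exact range: they exist for every mass if $(\alpha+N-3)(\beta+N-3)\ge N-1$, and otherwise there is none of small mass. We also settle the one-dimensional case.
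\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a radial, locally integrable kernel on $\R^N$. The interaction energy of a measure $\mu$ is
\[
\E(\mu)=\iint g(x-y)\,d\mu(x)\,d\mu(y)\,.
\]
Identifying a set with its characteristic function, and a function with the measure having that density, we obtain for $m>0$ the problems
\begin{gather}
\min\{\E(E): E\subseteq\R^N,\ |E|=m\}\,,\label{sets}\\
\min\{\E(f): 0\le f\le1,\ \|f\|_1=m\}\,,\label{dens}\\
\min\{\E(\mu): \mu\text{ is a probability measure}\}\,.\label{meas}
\end{gather}
The first two have the same infimum. Thus an optimal set exists precisely when some solution of~\eqref{dens} takes only the values $0$ and $1$.

The model case is the power-law kernel
\begin{equation}\label{power}
g=g_\alpha-g_\beta\,,\qquad g_\gamma(x)=\frac{|x|^\gamma}\gamma\,,\qquad g_0(x)=\log|x|\,,\qquad \alpha>0\,,\quad -N<\beta<\alpha\,.
\end{equation}
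For $1-N<\beta<0$, Frank and Lieb~\cite{FL2} proved that balls are optimal when $m$ is large; the case $\alpha=2$ is due to Burchard, Choksi and Topaloglu~\cite{BCT}. For $N\ge2$ and $\beta\le2-N$ the solutions of~\eqref{meas} are bounded functions~\cite{CDM}, and this rules out optimal sets of small mass, see~\cite{BCT,FL1}. For weaker repulsion the solutions of~\eqref{meas} may be singular. Extending a result of Davies, Lim and McCann~\cite{DLM} for $\beta=2$, Frank and Matzke~\cite{FM} showed that a sphere is optimal when $N\ge2$, $2\le\alpha\le4$ and $\beta_*(\alpha)\le\beta\le2$, where
\[
\beta_*(\alpha)=3-N+\frac{N-1}{\alpha+N-3}\,.
\]
Below $\beta_*(\alpha)$ the sphere is unstable~\cite{BCLR1}.

Carazzato, Pratelli and Topaloglu used such singular measures to produce optimal sets. Their main theorem~\cite[Theorem~3.2]{CPT} concerns $C^2$ kernels and masses tending to zero, and requires two non-degeneracy conditions on the potential of the limiting measure. For power laws they obtain the following.

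\begin{theorem}[Carazzato--Pratelli--Topaloglu, {\cite[Theorems~3.6 and~3.8]{CPT}}]\label{thmCPT}
Let $N\ge2$ and let $g$ be given by~\eqref{power}. If $\alpha\ge4$, $\beta\ge2$ and $(\alpha,\beta)\ne(4,2)$, then the solutions of~\eqref{dens} are characteristic functions for small $m$. If $\beta=2<\alpha<4$, then for every $m$ the solution is the characteristic function of an annulus or of a ball.
\end{theorem}

They leave open what happens for intermediate masses. We answer this question for all the exponents they consider, and for many others, including kernels which are not differentiable or not bounded at the origin. We prove that \emph{for every $m>0$, every solution of~\eqref{dens} is a characteristic function} in each of these cases:
\begin{enumerate}
\item[(a)] $\beta>2$;
\item[(b)] $N\ge2$, $\beta\ge4-N$ and $\alpha+\beta\ge6-N$;
\item[(c)] $N\ge2$, $2\le\alpha\le4$ and $\beta\ge\beta_*(\alpha)$;
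\item[(d)] $N=1$, $\beta=2$ and $\alpha\ge3$.
\end{enumerate}
In case~(c), if $\beta\le2$, the optimal set is always an annulus or a ball. Conversely, we prove that \emph{if $2\le\alpha\le4$ or $N=1$, and none of {\rm(a)--(d)} holds, then~\eqref{sets} has no solution for small $m$}. The question of existence for all masses is therefore settled for $2\le\alpha\le4$, for $N=1$, for $\beta\ge2$, and for all $\alpha>\beta>0$ when $N\ge6$.

Cases~(a), (b) and~(d) follow from two criteria for general kernels, which need no knowledge of the optimal measures. The first one applies, for instance, to every $C^2$ kernel which has $g''(0)\ge0$ and is not constant near the origin. It is a version for densities of the second variation arguments of~\cite{BCLR2,CFP}. The second one uses the bi-Laplacian in the way in which Frank and Lieb~\cite{FL1} use the Laplacian. We also show that smoothness and weak repulsion alone do not imply existence. For general kernels with $g''(0)<0$, our criteria do not contain the abstract theorem of~\cite{CPT}.

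The delicate part is to reach the exact threshold $\beta_*(\alpha)$ from both sides. Above it, we show that the outermost annulus of a minimizer leaves no room for mass in its hole. Below it, the rescaling argument of~\cite{BCT} is not available, because the optimal measure can be unbounded~\cite{CS}. We show instead that the potential of an optimal set of small mass would be constant in some ball, which is impossible.

\subsection{Plan of the paper}
Section~\ref{sec:prel} recalls the optimality conditions and the potential of a sphere. Section~\ref{sec:ex} is about existence: the general criteria are in Theorem~\ref{thm:general}, cases~(a), (b) and~(d) in Theorem~\ref{thm:power}, and case~(c) in Theorem~\ref{thm:annulus}. Section~\ref{sec:non} contains the non-existence result, Theorem~\ref{thm:non}, and the resulting classification, Corollary~\ref{cor:class}. The exponents that we cannot treat are listed in Remark~\ref{rem:open}.

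\section{Notation and preliminary results}\label{sec:prel}

All our kernels are radial, locally integrable, lower semicontinuous and bounded from below, and tend to $+\infty$ at infinity. We write $g(t)$ for the value of $g$ on $\{|x|=t\}$, and $\B_r(x)$ for a ball. The \emph{potential} of $\mu$ is $\psi_\mu=g*\mu$. We use two known results.

\begin{prop}[{\cite[Section~4]{BCT}, see also~\cite[Section~2]{CPT}}]\label{prop:EL}
For every $m>0$, problem~\eqref{dens} has a solution, and its minimum equals the infimum in~\eqref{sets}. Every solution $f$ has compact support and continuous potential, and for some $\lambda\in\R$
\begin{equation}\label{EL}\tag{$EL$}
f=1\ \text{ a.e. in }\{\psi_f<\lambda\}\,,\qquad\qquad f=0\ \text{ a.e. in }\{\psi_f>\lambda\}\,.
\end{equation}
\end{prop}

In particular, $\psi_f\le\lambda$ on $\spt f$ and $\psi_f\ge\lambda$ outside it.

\begin{prop}[{\cite{Lop}, \cite[Section~5]{CS}}]\label{prop:convex}
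Let $g$ be given by~\eqref{power}, with $2\le\alpha\le4$ and $\beta\le2$. Then $\E$ is convex on the compactly supported densities with given mass and barycenter, strictly so if $\beta<2$. Hence, for $\beta<2$, the solution of~\eqref{dens} with barycenter $0$ is unique and radial.
\end{prop}

For the rest of this section let $N\ge2$ and $\gamma>2-N$. We set
\[
n=\frac N2\,,\qquad c=\gamma+N-3\,,\qquad A_c=\frac{N-1-c}2\,,\qquad B_c=\frac{1-c}2\,.
\]
The values of $c$ corresponding to $\gamma=\alpha$ and $\gamma=\beta$ are called $a$ and $b$, and $K=-A_a=(\alpha-2)/2$. For $\alpha\ge2$, the condition $\beta\ge\beta_*(\alpha)$ reads $ab\ge N-1$.

We regard radial functions as functions of $z=|x|^2$. Let $k_c(z,w)$ be the mean of $g_\gamma(x-y)$ over the sphere $|y|^2=w$, and put $p_c=2\partial_zk_c$ and $v_c=\Delta_xk_c$. For $z>0$ and $w\ge0$ the functions $k_c$ and $p_c$ are continuous. If $c>0$ then so are $\partial_zp_c$ and $v_c$, because $|x|^{\gamma-2}$ is integrable on spheres.

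Let $F$ be the Gauss hypergeometric function. By~\cite[Section~3]{FM}, the mean of $|x-y|^\gamma$ is $\max\{z,w\}^{\gamma/2}F(A_c-1,B_c-1;n;\xi)$, where $\xi=\min\{z/w,w/z\}$. We recall the rules
\begin{gather*}
\partial_\xi F(A,B;C;\xi)=\frac{AB}C\,F(A+1,B+1;C+1;\xi)\,,\\
\partial_z\big(z^{-A}F(A,B;C;w/z)\big)=-Az^{-A-1}F(A+1,B;C;w/z)\,.
\end{gather*}
Moreover, Euler's transformation shows that $F(A,B;C;\cdot)>0$ on $[0,1)$ if $C>0$ and $C\ge A,B$. We get
\begin{align}
p_c(z,w)&=\begin{cases}\frac{1-B_c}n\,w^{-A_c}F(A_c,B_c;n+1;\xi)&\text{if }z<w\,,\\
z^{-A_c}F(A_c,B_c-1;n;\xi)&\text{if }z>w\,,\end{cases}\label{pc}\\
v_c(z,w)&=(c+1)\max\{z,w\}^{-A_c}F(A_c,B_c;n;\xi)\,.\label{vc}
\end{align}
If $\mu$ is radial and $\nu$ is its image under $y\mapsto|y|^2$, then
\[
P(z):=2\partial_z\psi_\mu=\int(p_a-p_b)(z,w)\,d\nu(w)\,.
\]

Let now $c>0$, and define
\[
\varphi_c(s)=\frac{p_c(s,1)}{p_c(1,1)}>0\,,\qquad y_c(s)=\frac{s\varphi_c'(s)}{\varphi_c(s)}\,,\qquad \ell_c=\frac{A_cB_c}c\,.
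\]
Thus $p_c(z,w)$ is a positive multiple of $w^{-A_c}\varphi_c(z/w)$. Gauss' formula for $F(A,B;C;1)$ gives $y_c(1)=\ell_c$. Both branches of $\varphi_c$ solve the hypergeometric equation with parameters $(A_c,B_c;n+1)$. Since $A_c+B_c=n-c$, this equation becomes
\begin{equation}\label{riccati}
sy_c'=-y_c(y_c+n)+\frac{cs}{1-s}\,(\ell_c-y_c)\qquad (s\ne1)\,.
\end{equation}
The exponent $\beta_*$ enters through the identity
\begin{equation}\label{ell}
\ell_a-\ell_b=\frac{(a-b)\big(ab-(N-1)\big)}{4ab}\,.
\end{equation}

\section{Existence of minimal sets with arbitrary volume}\label{sec:ex}

\subsection{Two criteria for general kernels}

\begin{theorem}\label{thm:general}
Assume one of the following conditions.
\begin{enumerate}
\item[(i)] The kernel $g$ is finite and continuous near the origin, it is not constant in any neighborhood of the origin, and $\limsup_{t\searrow0}(g(t)-g(0))/t^2\ge0$.
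\item[(ii)] For some $\kappa\in\R$ one has $\Delta^2g+\kappa\Delta g=c_0\delta_0+h$ in the sense of distributions, where $c_0\ge0$, $0\le h\in L^1_\loc$, and either $c_0>0$ or $h>0$ a.e.
\end{enumerate}
Then, for every $m>0$, every solution $f$ of~\eqref{dens} is a characteristic function. In case~{\rm(ii)}, it is the characteristic function of $\{\psi_f<\lambda\}$.
\end{theorem}
\begin{proof}
Assume~(i), and suppose that $\eps<f<1-\eps$ on a set $L$ of positive measure. We can take $L$ with small diameter. If $\phi$ is bounded, vanishes outside $L$ and has zero mean, then $f\pm\tau\phi$ are competitors for small $\tau$. Hence $\E(\phi)\ge0$.

Fix a unit vector $e$. Translations are continuous in $L^1$, so there is $t_0>0$ with the following property. If $s,t\ge0$ and $s+t\le t_0$, and $x_1=0$, $x_2=se$, $x_3=(s+t)e$, then $\bigcap_i(L-x_i)$ has positive measure. Take a subset $L'$ of this intersection with $|L'|>0$, and let $\phi=|L'|^{-1}\sum_i c_i\chi_{L'+x_i}$ with $\sum_i c_i=0$. Letting the diameter of $L'$ go to zero, we find $\E(\sum_i c_i\delta_{x_i})\ge0$. So $\sqrt\E$ is a seminorm on these combinations of Dirac masses. Therefore $d=\sqrt{g(0)-g}$ is well defined on $[0,t_0]$, and $d(s+t)\le d(s)+d(t)$.

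By~(i) there are $s_j\searrow0$ with $d(s_j)/s_j\to0$. For $t\le t_0$ we get
\[
d(t)\le\frac t{s_j}\,d(s_j)+\max_{[0,s_j]}d\longrightarrow0\,.
\]
Thus $g$ is constant near the origin, a contradiction.

Assume now~(ii). The function $\Delta^2\psi_f+\kappa\Delta\psi_f=c_0f+h*f$ is locally bounded, so $\psi_f\in W^{4,p}_\loc$ for every $p<\infty$. The gradient of a Sobolev function vanishes a.e.\ on each level set. Applying this four times gives $c_0f+h*f=0$ a.e.\ in $\{\psi_f=\lambda\}$. If $h>0$ a.e.\ then this set is negligible, and if $c_0>0$ then $f=0$ a.e.\ on it. We conclude by~\eqref{EL}.
\end{proof}

The condition on the $\limsup$ in~(i) cannot be dropped in any dimension. Following~\cite{CPT}, we call $g$ \emph{weakly repulsive} if it vanishes at the origin, is negative at small distances, and is positive at large ones.

\begin{prop}
For every $N\ge1$ there is a weakly repulsive kernel $g\in C^\infty(\R^N)$, increasing at large distances, for which~\eqref{sets} has no solution when $m<|\B_1|$.
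\end{prop}
\begin{proof}
The Fourier transform of $\chi=\chi_{\B_1}$ is a multiple of $|\xi|^{-N/2}J_{N/2}(|\xi|)$. Let $j_k$ be the positive zeros of $J_{N/2}$, let $\sigma_k$ be the uniform probability measure on $\{|\xi|=j_k\}$, and put $G=\sum_k e^{-j_k}\hat\sigma_k$. Take a smooth radial function $G_1$ which vanishes for $|x|\le2$, is positive elsewhere, and equals $|x|^2$ far away. For $g=G-G(0)+G_1$ we have
\[
\E(f)+G(0)m^2=\sum_ke^{-j_k}\int|\hat f|^2d\sigma_k+\iint G_1(x-y)f(x)f(y)\,dx\,dy\,.
\]
The right side is non-negative, and vanishes for $f=m\chi/|\B_1|$. So every minimizer $f$ has support of diameter at most $2$, and $\hat f$ vanishes on all the spheres $\{|\xi|=j_k\}$.

The non-zero zeros of $J_{N/2}$ are real and simple, hence $\hat f/\hat\chi$ is entire. By the asymptotics of $J_{N/2}$, the function $\hat\chi$ is slowly decreasing in the sense of Ehrenpreis. The division theorem~\cite[Section~16.3]{H} then gives $f=\chi*T$ for a compactly supported distribution $T$. By the theorem of supports~\cite[Section~4.3]{H}, the convex hull of $\spt f$ is the sum of those of $\spt\chi$ and $\spt T$. So $T$ is supported at a point. Since $f$ is a function, it is a multiple of a translate of $\chi$, and its non-zero value is $m/|\B_1|<1$.
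\end{proof}

\subsection{Consequences for power-law kernels}
From now on $g$ is given by~\eqref{power}.

\begin{theorem}\label{thm:power}
In cases {\rm(a)}, {\rm(b)} and {\rm(d)}, for every $m>0$ every solution of~\eqref{dens} is a characteristic function.
\end{theorem}
\begin{proof}
If $\beta>2$, condition~(i) holds. In case~(d), the fourth derivative of $g$ is $4\delta_0$ if $\alpha=3$, and is a positive multiple of $|x|^{\alpha-4}$ if $\alpha>3$. So~(ii) holds.

It remains to check~(ii) in case~(b) with $\beta\le2$. Put $d_\gamma=(\gamma-2)(\gamma+N-4)$. For $\gamma>4-N$,
\[
\Delta g_\gamma=(\gamma+N-2)|x|^{\gamma-2}\,,\qquad\qquad\Delta^2g_\gamma=d_\gamma|x|^{-2}\Delta g_\gamma\,.
\]
Moreover, $\Delta^2g_{4-N}$ is a negative multiple of $\delta_0$ if $N\ge3$, and $\Delta^2g_2=0$. If $\alpha\ge2$, these formulas give~(ii) with $\kappa=0$.

If $\alpha<2$, then $\beta>4-N$ and $d_\alpha<0$. Also $d_\alpha-d_\beta=(\alpha-\beta)(\alpha+\beta+N-6)\ge0$, so that $\Delta^2g\ge d_\alpha|x|^{-2}\Delta g$. The function $\Delta g$ has the sign of $|x|-r_0$ for some $r_0>0$. Hence
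\[
\Delta^2g-d_\alpha r_0^{-2}\Delta g\ge d_\alpha\big(|x|^{-2}-r_0^{-2}\big)\Delta g>0\qquad\text{a.e.}\qedhere
\]
\end{proof}

\subsection{Annuli and balls up to the critical exponent}
The part of case~(c) not yet covered is
\begin{equation}\label{range}
N\ge2\,,\qquad 0<K\le1\,,\qquad 0<b<1\,,\qquad ab\ge N-1\,.
\end{equation}
We assume~\eqref{range} in the next three lemmas, and set
\[
q=\frac{a-1}{2a}\le\frac n{2n+1}\,,\qquad\qquad H(s)=\begin{cases}1&\text{if }s\le1\,,\\ ns^{1-n}-(n-1)s^{-n}&\text{if }s\ge1\,.\end{cases}
\]
The function $H$ is positive and non-increasing. Notice that $a=2K+2n-1$ and $\ell_a=Kq$.

\begin{lemma}\label{lem:shell}
The following properties hold.
\begin{enumerate}
\item $y_b$ is positive and increasing on $(0,1]$, and strictly decreasing on $[1,\infty)$. In particular, $y_b\le\ell_b$.
\item $s^{B_b}\big(\varphi_b(s)-H(s)\big)\le1-\varphi_b(1/s)$ for $s\ge1$.
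\item $y_a\ge\ell_b$ on $[1,\infty)$, $\varphi_a\le\varphi_b$ on $[0,1]$, and $\varphi_a(s)\ge1-q+qs^K$ for every $s\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A=A_b$ and $B=B_b$, so that $0<B<1/2$ and $A=n-1+B$. For $s\ge1$ and $\xi=1/s$, put $\varphi_b(s)=\xi^AG(\xi)$. By~\eqref{pc}, the coefficients of $\xi^k$, $k\ge1$, in $G(\xi)$ and in $\varphi_b(\xi)$ are respectively
\[
-C\,\frac{(A)_k(B)_{k-1}}{(n)_k\,k!}\qquad\text{and}\qquad C\,\frac{(A)_k(B)_{k-1}}{(n)_k\,k!}\cdot\frac{B+k-1}{n+k}\,,
\]
with the same $C>0$. Thus $\varphi_b$ has positive coefficients, which gives~(1) on $(0,1]$. On $[1,\infty)$ we have $y_b(s)=-A-\xi G'(\xi)/G(\xi)$. This is strictly increasing in $\xi$, since $-\xi G'$ increases and $G>0$ decreases. So~(1) is proved.

The same coefficients show that $G+\varphi_b$ is concave on $[0,1]$. At $\xi=1$ it has value $2$ and slope $G'(1)+\ell_b=-A$. Therefore
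\[
G(\xi)+\varphi_b(\xi)-1\le1+A(1-\xi)\le\xi^{-B}\big(1+(n-1)(1-\xi)\big)\,.
\]
Since $\varphi_b(\xi)\le1$, we obtain~(2) from
\[
s^B\varphi_b(s)+\varphi_b(\xi)-1\le\xi^{n-1}\big(G(\xi)+\varphi_b(\xi)-1\big)\le s^BH(s)\,.
\]

To prove~(3), call $R(s,y)$ the right side of~\eqref{riccati} for $c=a$. We have
\begin{equation}\label{Rdiff}
R(s,y)-R(s,\tilde y)=-\Big(y+\tilde y+n+\frac{as}{1-s}\Big)(y-\tilde y)\,.
\end{equation}
Since $y_b\le\ell_b\le\ell_a$ by~\eqref{ell}, and $b<a$, we have $sy_b'\le R(s,y_b)$ on $(0,1)$. Next, let $\bar y=K\omega$ with $\omega=qs/(1-q+qs)$. Using $s\omega'=\omega(1-\omega)$ and $a(1-q)=K+n$, we compute
\[
s\bar y'-R(s,\bar y)=K(1-K)\,\omega(1-\omega)\ge0\qquad(s\ne1)\,.
\]
On $(0,1)$ the functions $y_b$, $y_a$ and $\bar y$ are non-negative and tend to $0$ at the origin. By~\eqref{Rdiff}, each of $y_b-y_a$ and $y_a-\bar y$ is decreasing wherever it is positive. Hence $y_b\le y_a\le\bar y$ on $(0,1)$.

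At a point of $(1,\infty)$ where $y_a<\bar y$, we have $y_a+\bar y+n<2K+n\le a$. By~\eqref{Rdiff}, $\bar y-y_a$ is increasing there. As both functions tend to $K$ at infinity, no such point exists. Thus $y_a\ge\bar y\ge\ell_a\ge\ell_b$ on $[1,\infty)$.

Integrating from $s=1$, we get $\varphi_a\le\varphi_b$ on $[0,1]$, and $\varphi_a(s)\ge(1-q+qs)^K$ everywhere. The concavity of $t\mapsto t^K$ concludes the proof.
\end{proof}

Given an interval $I=[z_1,z_2]\subset(0,\infty)$, we denote by $\av{\cdot}$ the average over $I$, and by $J$ the average of $H(z/w)$ over $(z,w)\in I^2$.

\begin{lemma}\label{lem:J}
One has $\displaystyle 1-J\ge\frac n{2n+1}\Big(1-\frac{\av{w^{n-1}}\av w}{\av{w^n}}\Big)$.
\end{lemma}
\begin{proof}
For $n=1$ both sides vanish, so let $n>1$. By scaling we assume $I=[t^2,1]$. We put $L=1-t^2$, $\omega(s)=(1-s)(s-t^2)$ and $X=\int_Is^{n-2}\omega(s)\,ds$. For $\xi\le1$ we have $1-H(1/\xi)=n(n-1)\int_\xi^1s^{n-2}(1-s)\,ds$. For $s\in I$, the set $\{(z,w)\in I^2:w<sz\}$ has area $(s-t^2)^2/(2s)$. So
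\[
1-J=\frac{n(n-1)}{2L^2}\int_Is^{n-3}\omega(s)(s-t^2)\,ds\,.
\]
Write $s-t^2=(1-t)s+t(s-t)$. The function $s^{-3/2}\omega(s)(s-t)$ is odd under $s\mapsto t^2/s$, and is positive for $t<s<1$. Its integral against $s^{n-1/2}\,ds/s$ is then non-negative. Therefore
\[
1-J\ge\frac{n(n-1)X}{2L(1+t)}\,.
\]
On the other hand, $s-\av w=-\omega'(s)/2$ and $\int_Is^nds\ge L(1+t^2)/(n+1)$. Integrating by parts,
\[
1-\frac{\av{w^{n-1}}\av w}{\av{w^n}}=\frac{(n-1)X}{2\int_Is^nds}\le\frac{(n-1)(n+1)X}{2L(1+t^2)}\,.
\]
The claim follows from $\frac{n+1}{2n+1}\le\frac23\le\frac{1+t^2}{1+t}$.
\end{proof}

The next lemma is the key point. It says that if an annulus is in equilibrium, then the force in its hole points outwards, whatever mass lies further inside.

\begin{lemma}\label{lem:hole}
Let $0<z_0\le z_1<z_2$. Let $f$ be a radial density which equals $1$ for $|x|^2\in I=[z_1,z_2]$, and vanishes for $|x|^2\notin[0,z_0]\cup I$. If $\av P=0$, then $P(z_0)<0$.
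\end{lemma}
\begin{proof}
On $I$ the measure $\nu$ is a multiple of $w^{n-1}dw$, and $n-1-A_c=-B_c$. So the annulus contributes to $P$ a positive multiple of $U_a$ minus a positive multiple of $U_b$, where
\[
U_c(z)=\frac{\av{w^{-B_c}\varphi_c(z/w)}}{\av{w^{-B_c}}}\,.
\]
We also put $D=\av{\varphi_b(z_0/w)}$. We will use Chebyshev's inequality for averages of monotone functions, noticing that $w^{-B_a}$ is increasing and $w^{-B_b}$ is decreasing.

\step{I}{We have $U_a(z_0)<D\le U_b(z_0)$.}
This follows from Chebyshev's inequality, since $\varphi_a(z_0/w)\le\varphi_b(z_0/w)$ and the latter is strictly decreasing in $w\in I$.

\step{II}{We have $\av{U_b}\le J\le\av{U_a}$.}
Pairing $(z,w)$ with $(w,z)$, Lemma~\ref{lem:shell}(2) gives $\iint_{I^2}w^{-B_b}(\varphi_b-H)(z/w)\,dz\,dw\le0$. Since $H(z/w)$ is non-decreasing in $w$, Chebyshev's inequality yields $\av{U_b}\le J$. Next, $-B_a=n-1+K$, so by Lemma~\ref{lem:shell}(3)
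\[
\av{U_a}\ge1-q+q\,\frac{\av{w^{n-1}}\av{w^K}}{\av{w^{n-1+K}}}\ge1-q\Big(1-\frac{\av{w^{n-1}}\av w}{\av{w^n}}\Big)\ge J\,.
\]
The second inequality uses $K\le1$ and the log-convexity of $\tau\mapsto\av{w^\tau}$. The third one is Lemma~\ref{lem:J}.

\step{III}{We have $D\av{\varphi_b(z/z_0)}\le J$.}
Lemma~\ref{lem:shell}(2) implies $\varphi_b(s)+\varphi_b(1/s)\le1+H(s)$ for $s\ge1$. By the arithmetic-geometric mean inequality,
\[
D\av{\varphi_b(z/z_0)}\le\Big(\frac{1+\av{H(z/z_0)}}2\Big)^2\le\frac{1+\av{H(z/z_1)}}2\,.
\]
Now $2(1-J)$ is the average over $I^2$ of $1-H(\max\{z/w,w/z\})$, which is at most $1-H(1+|z-w|/z_1)$. The variable $|z-w|$ has a decreasing density on $[0,z_2-z_1]$, while $z-z_1$ is uniform there. Hence $2(1-J)\le1-\av{H(z/z_1)}$, and the step is proved.

\step{IV}{Conclusion.}
Let $C=\min\{J/D,\av{(z/z_0)^{\ell_b}}\}$. Since $y_b\le\ell_b$, for every $w$ and every $z\in I$ we have $p_b(z,w)\le(z/z_0)^{\ell_b}p_b(z_0,w)$. Together with Steps~I and~II, this gives
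\[
\av{U_a}>CU_a(z_0)\,,\qquad\qquad\av{U_b}\le CU_b(z_0)\,.
\]
If $w\le z_0$ and $z\in I$, Lemma~\ref{lem:shell}(3) and~(1) give
\[
p_a(z,w)\ge(z/z_0)^{\ell_b}p_a(z_0,w)\,,\qquad\qquad p_b(z,w)\le\varphi_b(z/z_0)\,p_b(z_0,w)\,.
\]
By Step~III, for such $w$ we get $\av{p_a(\cdot,w)}\ge Cp_a(z_0,w)$ and $\av{p_b(\cdot,w)}\le Cp_b(z_0,w)$. Adding all the contributions, $0=\av P>CP(z_0)$.
\end{proof}

\begin{theorem}\label{thm:annulus}
Let $N\ge2$, $2\le\alpha\le4$ and $\beta_*(\alpha)\le\beta\le2$. For every $m>0$, the solution of~\eqref{dens} is unique up to translations, and it is the characteristic function of an annulus or of a ball.
\end{theorem}
\begin{proof}
Let $f$ be a solution with barycenter $0$, and let $\psi=\psi_f$.

Suppose first that $\beta\ge4-N$. As seen in Theorem~\ref{thm:power}, condition~(ii) holds with $\kappa=0$, so $f=\chi_{\{\psi<\lambda\}}$. By Proposition~\ref{prop:convex}, the average of two centered solutions is a solution, hence a characteristic function. Thus $f$ is unique, and so it is radial. The function $\Delta\psi$ is radial and subharmonic, hence non-decreasing in $|x|$. The same is true for $P$, since $NP(z)$ is the mean of $\Delta\psi$ over $\{|x|^2<z\}$. So $\psi$ is convex in $z$, and $\{\psi<\lambda\}$ is an annulus or a ball.

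Suppose now that $\beta<4-N$. Then~\eqref{range} holds, and $f$ is unique and radial by Proposition~\ref{prop:convex}. Let $z_2=\max\spt\nu$. By~\eqref{EL}, $\psi(z_2)=\lambda$ and $P(z_2)\ge0$. Lemma~\ref{lem:shell} gives
\[
z_2P'(z_2)-\ell_bP(z_2)=\int\Big[\big(y_a(z_2/w)-\ell_b\big)p_a+\big(\ell_b-y_b(z_2/w)\big)p_b\Big](z_2,w)\,d\nu(w)>0\,.
\]
If $P(z_2)=0$, then $\psi>\lambda$ in a punctured neighborhood of $z_2$, against the fact that $z_2\in\spt\nu$. So $P(z_2)>0$, and there is a maximal interval $(z_1,z_2)\subset(0,\infty)$ on which $\psi<\lambda$. On this interval $f=1$. If $z_1=0$, we have a ball.

If $z_1>0$, then $\psi(z_1)=\lambda$, so $P$ has zero average on $[z_1,z_2]$. Suppose that the restriction of $\nu$ to $[0,z_1)$ is not zero, and let $z_*\in(0,z_1]$ be the maximum of its support. By Lemma~\ref{lem:hole}, $P<0$ on $[z_*,z_1]$. By continuity, $P<0$ on $[z_*-\eps,z_1]$ for some $\eps>0$. Then $\psi>\lambda$, and so $f=0$, on $[z_*-\eps,z_1)$. This contradicts the choice of $z_*$. Hence $f$ is the characteristic function of an annulus.
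\end{proof}

\section{Non-existence of minimal sets with small volume}\label{sec:non}

We begin with three lemmas. Given a solution $f$ of~\eqref{dens}, in this section we work with the probability density $\rho=f/m$, and $\lambda$ denotes the constant in~\eqref{EL} divided by $m$.

\begin{lemma}\label{lem:bound}
There is $R=R(N,\alpha,\beta)$ such that, for $m\le1$ and up to a translation, $\spt\rho\subset\B_R$ and $-R\le\E(\rho)\le\lambda\le R$.
\end{lemma}
\begin{proof}
Comparison with a multiple of the characteristic function of a ball of volume $1$ gives $\E(\rho)\le C$. Since $g\ge|x|^\alpha/C-C$, after a translation we have $\int|y|^\alpha\rho(y)\,dy\le C$. This implies that $\psi_\rho(x)\ge|x|^\alpha/C-C$, and that $\psi_\rho$ is bounded in $L^1$ of a fixed ball of volume $2$. As $\psi_\rho\ge\lambda$ on at least half of this ball, $\lambda\le C$. Finally, $\psi_\rho\le\lambda$ on $\spt\rho$, which bounds the support and gives $\E(\rho)\le\lambda$.
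\end{proof}

The second lemma is a dead core estimate, in the spirit of the energy method of Bernis~\cite{Ber}.

\begin{lemma}\label{lem:core}
For every $r>0$ there is $\eps_0=\eps_0(N,r)>0$ with the following property. If $u\in C^2(\B_r)$ satisfies $\|u\|_{L^2(\B_r)}\le\eps_0$ and
\begin{equation}\label{absorb}
\int\Delta u\,\Delta(\eta u)+\int\eta|u|\le0\qquad\text{for all }0\le\eta\in C_c^\infty(\B_r)\,,
\end{equation}
then $u=0$ in $\B_{r/2}$.
\end{lemma}
\begin{proof}
Let $0\le\zeta\le1$ be a cut-off function with $|\nabla\zeta|^2+|D^2\zeta|\le Cd^{-2}$. Put $Y=\int_{\spt\zeta}u^2$, $U=\zeta^2u$ and $Z=\Delta U-\zeta^2\Delta u$. We have
\[
\|Z\|_2^2\le Cd^{-2}\|\zeta\nabla u\|_2^2+Cd^{-4}Y\,,\qquad\|\zeta\nabla u\|_2^2\le Y^{1/2}\|\Delta U-Z\|_2+Cd^{-2}Y\,,
\]
the second by an integration by parts. Hence $\|Z\|_2^2\le\frac14\|\Delta U\|_2^2+Cd^{-4}Y$. Since
\[
\Delta u\,\Delta(\zeta^4u)=(\Delta U-Z)\big(\Delta U+Z+8u|\nabla\zeta|^2\big)\,,
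\]
the choice $\eta=\zeta^4$ in~\eqref{absorb} gives $\|\Delta U\|_2^2+\int\zeta^4|u|\le Cd^{-4}Y$.

Let $r_k=(1+2^{-k})r/2$ and $Y_k=\int_{\B_{r_k}}u^2$. Using two nested cut-offs between $\B_{r_{k+1}}$ and $\B_{r_k}$, we find a compactly supported $U$ which equals $u$ on $\B_{r_{k+1}}$ and satisfies $\|\Delta U\|_2^2+\|U\|_1\le C16^kY_k$. Nash's inequality $\|U\|_2^2\le C\|\Delta U\|_2^{2N/(N+4)}\|U\|_1^{8/(N+4)}$ yields
\[
Y_{k+1}\le C\big(16^kY_k\big)^{1+4/(N+4)}\,.
\]
Therefore $Y_k\to0$ if $Y_0$ is small enough.
\end{proof}

The third lemma serves to exclude gaps in the support of a radial measure. Carrillo and Shu~\cite{CS} do this when $\Delta^2g<0$, a condition which fails here for $\alpha>2$.

\begin{lemma}\label{lem:gap}
Let $N\ge2$, $2\le\alpha\le4$, $b>0$ and $ab<N-1$. Let $\nu$ be a finite positive measure with compact support in $[0,\infty)$, and let $z\in(0,1]\setminus\spt\nu$ satisfy $\nu([0,z))>0$. Then $V=\int(v_a-v_b)(\cdot,w)\,d\nu(w)$ does not have a local minimum at $z$.
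\end{lemma}
\begin{proof}
Notice that $b<1$. Split $V=V_-+V_+$ according to whether $w<z$ or $w>z$. By~\eqref{vc}, $\partial_zv_b<0\le\partial_zv_a$ for $w<z$, so $V_-'(z)>0$. At a local minimum we would then have $V_+'(z)<0$. Under this condition we prove that $V_-''(z)<0$ and $V_+''(z)\le0$, which is a contradiction.

We have
\[
\partial_z^2v_c=(c+1)A_c(A_c+1)\begin{cases}z^{-A_c-2}F(A_c+2,B_c;n;\xi)&\text{if }w<z\,,\\[2pt]
\frac{B_c(B_c+1)}{n(n+1)}\,w^{-A_c-2}F(A_c+2,B_c+2;n+2;\xi)&\text{if }w>z\,.\end{cases}
\]
This is positive for $c=b$. For $c=a$ it vanishes if $K=0$. It is non-positive if $a\ge3$, because then $B_a\le-1$ and $n\ge A_a+2$. So we can assume $N\in\{2,3\}$ and $N-1<a<3$. In this case $A_a,B_a\in(-1,0)$.

\step{I}{The outer part.}
Let $e_k(c)=(c+1)\frac{(A_c)_k(B_c)_k}{(n)_k\,k!}$, which is positive for $c=a,b$, and let $M_\tau=\int_{w>z}w^{-\tau}d\nu$. Then $V_+=\sum_kc_kz^k$, with
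\[
c_k=e_k(a)M_{k+A_a}-e_k(b)M_{k+A_b}\,.
\]
For $k\ge1$ the ratio of the first term to the second is non-increasing, since $A_a<A_b$, $B_a<B_b$, and $M_\tau$ is log-convex. As $V_+'(z)<0$, there is a first index $k_0\ge1$ with $c_{k_0}<0$. Then $(k-k_0)c_k\le0$ for all $k\ge1$, and so $zV_+''(z)\le(k_0-1)V_+'(z)\le0$.

\step{II}{The inner part.}
For $w<z$ we have
\[
\partial_z^2v_c=z^{-A_c-2}\sum_{k\ge0}t_k(c)\xi^k\,,\qquad\qquad t_k(c)=(c+1)\,\frac{(A_c)_{k+2}(B_c)_k}{(n)_k\,k!}\,.
\]
All these coefficients are positive, except for $t_0(a)$. Since $z\le1$, it suffices to show that
\begin{equation}\label{three}
t_0(a)+t_1(a)\le0\,,\qquad t_2(a)<t_0(b)\,,\qquad t_k(a)\le t_k(b)\quad\text{for }k\ge3\,.
\end{equation}
The first inequality holds because $t_1(a)/|t_0(a)|=(N+3-a)(a-1)/(2N)\le1$.

Let $b_0=(N-1)/a\in(b,1)$. From $K(1-K)\le1/4$ we get $t_2(a)\le\frac3{16}(a+1)(3-a)|B_a|$. On the other hand, $t_0(b)\ge\frac32A_b\ge\frac32A_{b_0}\ge3|B_a|/(2a)$. The second inequality follows, since $a(a+1)(3-a)\le4+9/4<8$.

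For $k\ge1$, the function $t_k$ is decreasing on $(0,1)$, and the ratio $t_k(a)/t_k(b_0)$ is decreasing in $k$. It remains to check that $t_3(a)\le t_3(b_0)$. As $A_cB_c=c\ell_c$ and $\ell_a=\ell_{b_0}$, this is equivalent to $\Pi(a)\le\Pi(b_0)$, where
\[
\Pi(c)=c(c+1)(3-c)(5-c)\prod_{j=1}^4(N-1+2j-c)\,.
\]
If $N=3$, then $\Pi$ is log-concave on $(0,3)$ and $\Pi(2/3)>13000>6912=\Pi(2)$. Since $2/3<b_0<2<a$, we get $\Pi(a)\le\Pi(2)\le\Pi(b_0)$. If $N=2$, then $b_0=1/a$ and
\[
\frac{\Pi(a)}{\Pi(b_0)}\le\Big(a\,\frac{3-a}{3-1/a}\Big)^2\Big(\sqrt a\,\frac{5-a}{5-1/a}\Big)^2\le1\,.
\]
Indeed, the first bracket is at most $1$ because $(a-1)^3\ge0$, and the second because $(\sqrt a-1)^3(a+3\sqrt a+1)\ge0$. This proves~\eqref{three}.
\end{proof}

\begin{theorem}\label{thm:non}
Assume one of the following conditions:
\begin{enumerate}
\item $\beta\le2-N$;
\item $N=1$, and either $1<\beta<2$ or $\beta=2<\alpha<3$;
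\item $N\ge2$, $2\le\alpha\le4$ and $2-N<\beta<\beta_*(\alpha)$.
\end{enumerate}
Then there is $\bar m>0$ such that~\eqref{sets} has no solution for $m<\bar m$.
\end{theorem}
\begin{proof}
For $N\ge2$, case~(1) is essentially known~\cite{CDM,BCT}. We include a direct argument which works in every dimension.

\step{I}{Case {\rm(1)}.}
Let $\sigma=N+\beta\in(0,2]$. The function $-g_\beta$ is a positive multiple of the fundamental solution of $(-\Delta)^{\sigma/2}$. If $\sigma=2$, let $L_\eps\phi(x)$ be $\eps^{-2}$ times the difference between $\phi(x)$ and the mean of $\phi$ over $\B_\eps(x)$. If $\sigma<2$, let
\[
L_\eps\phi(x)=\int_{\eps<|h|<1}\frac{\phi(x)-\phi(x+h)}{|h|^{N+\sigma}}\,dh\,.
\]
We claim that $L_\eps g=\eps^{-N}\Phi(\cdot/\eps)+\Gamma_\eps$, where $\Phi\in L^1$, $\int\Phi>0$, and $\Gamma_\eps$ converges in $L^1_\loc$ to some $\Gamma$.

For $\sigma=2$, take $\Phi=-L_1g_\beta$, which is non-negative with compact support, and use that $g_\alpha\in W^{2,1}_\loc$. For $\sigma<2$, take
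\[
\Phi(x)=\int_{|h|>1}\frac{g_\beta(x+h)-g_\beta(x)}{|h|^{N+\sigma}}\,dh\,,\qquad\qquad\Gamma_\eps=L_\eps g_\alpha-\Phi\,.
\]
For $x\ne0$ the principal value of this integral over all of $\R^N$ is zero. Hence $\Phi(x)=O(|x|^{\beta-2})$ at infinity, and $\Phi\in L^1$. Moreover, $\eps^{-N}\Phi(\cdot/\eps)$ tends to a positive multiple of $-(-\Delta)^{\sigma/2}g_\beta$, so $\int\Phi>0$. Finally, the second differences of $g_\alpha$ are $O(|h|^\tau)$ in $L^1_\loc$ for every $\tau<\min\{2,N+\alpha\}$, and we can take $\tau>\sigma$. This proves the claim.

Let $E$ be an optimal set with $m\le1$, and let $\psi$ be its potential. Then $\psi$ attains its minimum at a point $x$ where $E$ has density $1$. Indeed, by~\eqref{EL}, either a minimum point has a neighborhood contained in $E$ up to a null set, or every point of the support of $\chi_E$ is a minimum point. Hence
\[
0\ge\lim_{\eps\to0}L_\eps\psi(x)=\int\Phi+\int_E\Gamma(x-y)\,dy\,.
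\]
By Lemma~\ref{lem:bound}, the last term tends to $0$ with $m$, uniformly in $E$. So $m$ cannot be small.

\step{II}{The limit measure in cases {\rm(2)} and {\rm(3)}.}
Suppose that there are optimal sets $E_j$ with $m_j\to0$. Let $\rho_j=\chi_{E_j}/m_j$, with constants $\lambda_j$, and put $u_j=\psi_{\rho_j}-\lambda_j$. Then $u_j\in C^2$, because $D^2g\in L^1_\loc$. In case~(3) we take $E_j$ radial, by Proposition~\ref{prop:convex}.

By Lemma~\ref{lem:bound}, up to a subsequence the supports lie in $\B_R$, the $\rho_j$ converge weakly to a probability measure $\mu$ of finite energy, and $\lambda_j\to\lambda$. Let $\Omega=\R$ in case~(2), and $\Omega=\R^N\setminus\{0\}$ in case~(3). Then $u_j\to u:=\psi_\mu-\lambda$ locally uniformly in $\Omega$, and $u\in C^1(\Omega)$. We have $u_j\le0$ on $\spt\rho_j$ and $|\{u_j<0\}|\le m_j$. Therefore
\begin{equation}\label{limitEL}
u\ge0\ \text{ in }\Omega\,,\qquad\qquad u=0\ \text{ and }\ \nabla u=0\ \text{ on }\Omega\cap\spt\mu\,.
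\end{equation}

In case~(3), $\mu(\{0\})=0$. For $\beta\le0$ this holds because the energy is finite. For $\beta>0$ the convergence is uniform near the origin as well, so an atom would give $u(0)=0$. As $g_\alpha\in C^2$ and $g_\beta$ is subharmonic, the mean of $u$ over $\partial\B_r$ would be at most $Cr^2-\mu(\{0\})r^\beta/\beta$. This is negative for small $r$.

Let $\gamma=\beta$ if $\beta<2$, and $\gamma=\alpha$ if $\beta=2$, so that $2-N<\gamma<4-N$. Define $W=-\Delta^2g$ outside the origin, and $W(0)=+\infty$. As $x\to0$, $W(x)$ is asymptotic to a positive multiple of $|x|^{\gamma-4}$. The function $W*\mu$ is lower semicontinuous. It equals $+\infty$ $\mu$-a.e., since $\gamma-4<-N$ and $\liminf_{r\to0}r^{-N}\mu(\B_r(x))>0$ for $\mu$-a.e.\ $x$.

\step{III}{The support of $\mu$ has empty interior.}
Otherwise there is an interior point $x_0\in\Omega$ with $W*\mu(x_0)=+\infty$. Let
\[
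Q(\eps)=\int_{\partial\B_\eps}\partial_r\Delta g\,,\qquad\qquad T_\eps\phi(x)=Q(\eps)\phi(x)-\int_{|h|>\eps}W(h)\phi(x+h)\,dh\,.
\]
For $\phi\in C^2_c$, Green's formula and $\gamma>2-N$ show that $T_\eps\phi\to\Delta g*\Delta\phi$ locally uniformly. Hence
\begin{equation}\label{green}
\int\Delta u_j\,\Delta\phi=\lim_{\eps\to0}\int\phi\,T_\eps\rho_j\,.
\end{equation}
We also have $Q(\eps)=Q(\delta)+\int_{\eps<|h|<\delta}W$ for $\eps<\delta$, so $Q(\eps)\to+\infty$. Fix $\delta$ with $Q(\delta)\ge1$ and $W>0$ in $\B_\delta$. At the points of $E_j$, for $j$ large and $\eps<\delta$,
\[
T_\eps\rho_j\ge\frac{Q(\delta)}{m_j}-\sup_{\delta\le|h|\le2R}|W|\ge1\,.
\]

Next, choose $\Lambda$ so that the continuous function $W_\Lambda=\min\{W,\Lambda\}$ satisfies $W_\Lambda*\mu(x_0)>3$. There is a closed ball $\overline{\B_r(x_0)}\subset\Omega\cap\spt\mu$ on which $W_\Lambda*\rho_j>2$ for all large $j$. For such $j$ and for small $\eps$, we get $T_\eps\rho_j\le-1$ in $\B_r(x_0)\setminus E_j$.

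Since $u_j\le0$ a.e.\ in $E_j$ and $u_j\ge0$ a.e.\ outside, we obtain $u_jT_\eps\rho_j\le-|u_j|$ a.e.\ in $\B_r(x_0)$. Taking $\phi=\eta u_j$ in~\eqref{green}, we see that $u_j$ satisfies~\eqref{absorb} in this ball. Moreover, $u_j\to0$ uniformly there, by~\eqref{limitEL}. By Lemma~\ref{lem:core}, $u_j=0$ in $\B_{r/2}(x_0)$ for large $j$.

Now $g$ is smooth outside the origin. After a smooth cut-off at large distances, its Fourier transform is a symbol asymptotic to a non-zero multiple of $|\xi|^{-N-\gamma}$. So convolution with $g$ is locally an elliptic pseudodifferential operator, and $\rho_j$ is smooth in $\B_{r/2}(x_0)$. It is then identically $0$ or identically $1/m_j$ in this ball. For large $j$, the first is impossible since $x_0\in\spt\mu$, and the second since $\int\rho_j=1$.

\step{IV}{Conclusion.}
Let $S=\spt\mu$ in case~(2), and $S=\{|x|:x\in\Omega\cap\spt\mu\}$ in case~(3). We regard $u$ as a function of the corresponding real variable $r$. A \emph{gap} is a bounded open interval, disjoint from $S$, with endpoints in $S$. By Step~III, there is a gap between any two points of $S$.

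The function $\Delta u$ has a local minimum in every gap. This is clear if $u$ vanishes in the gap. Otherwise, by~\eqref{limitEL}, $r^{N-1}u'$ vanishes at the endpoints, is positive at some point, and is negative at a later one. Then $\Delta u$ is positive, negative and positive at three successive points.

In gaps we have $\Delta^2u=-W*\mu$, so there is no gap on which $W*\mu>0$. If $\beta=2$, so that $N=1$, then $W>0$ everywhere. Hence $\mu$ is a Dirac mass and $u$ is a translate of $g$, against~\eqref{limitEL}.

Suppose that $\beta<2$ and $\beta\le3-N$, which covers the rest of case~(2). Take a point of $S$ at which $W*\mu=+\infty$. There are no gaps near it, so it is isolated in $S$ and carries an atom or a sphere of positive mass. As we approach this point, $\Delta u\to-\infty$, because $\beta-2\le1-N$ and $\beta<2$. Since $u=u'=0$ at the point, $u$ is negative nearby, again a contradiction.

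We are left with case~(3) and $b>0$, where $ab<N-1$. Let $\nu$ be the image of $\mu$ under $y\mapsto|y|^2$, and let $\bar z=\max\spt\nu$. By~\eqref{pc}, $F(A_a,B_a-1;n;\xi)$ is non-decreasing in $\xi$, and $F(A_b,B_b-1;n;\xi)$ is decreasing. Thus $p_a(\bar z,w)\ge\bar z^K$ and $p_b(\bar z,w)\le\bar z^{-A_b}$ for $w\le\bar z$. Since $P(\bar z)=0$, we get $\bar z\le1$. Lemma~\ref{lem:gap} then shows that there are no gaps, so $\nu=\delta_{\bar z}$. By~\eqref{limitEL}, $p_a(\bar z,\bar z)=p_b(\bar z,\bar z)$ and $P'(\bar z)\ge0$. But by~\eqref{ell}
\[
\bar zP'(\bar z)=(\ell_a-\ell_b)\,p_a(\bar z,\bar z)<0\,.
\]
This contradiction concludes the proof.
\end{proof}

Putting together Theorems~\ref{thm:power}, \ref{thm:annulus} and~\ref{thm:non}, we obtain the classification.

\begin{corol}\label{cor:class}
Let $g$ be given by~\eqref{power}. Assume that $2\le\alpha\le4$, or that $N=1$, or that $\beta\ge2$. Then the following are equivalent:
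\begin{enumerate}
\item for every $m>0$, every solution of~\eqref{dens} is a characteristic function;
\item problem~\eqref{sets} has a solution for a sequence of masses tending to $0$;
\item one of the conditions {\rm(a)--(d)} holds.
\end{enumerate}
Moreover, {\rm(1)} holds for all $\alpha>\beta>0$ if $N\ge6$, and for all $\alpha>\beta>0$ with $\alpha\ge2$ if $N\ge4$.
\end{corol}

\begin{remark}\label{rem:open}
For $N\ge2$, two regions of exponents are not decided by our results:
\[
\{\alpha>4,\ 2-N<\beta<4-N\}\qquad\text{and}\qquad\{\alpha<2,\ \beta>2-N,\ \alpha+\beta<6-N\}\,.
\]
Among weakly repulsive kernels, the first occurs only for $N\le3$ and the second only for $N\le5$. Both lie outside the range of Proposition~\ref{prop:convex}, and we do not claim that condition~(b) is sharp there.
\end{remark}

\end{document}
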